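\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\GS}{S^{1/2}_{1/2}}

\begin{document}

\title[Landau equation]{Sharp threshold and exact Gelfand--Shilov radius\\ for the spatially homogeneous Landau equation\\ with Shubin class initial datum}
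\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the spatially homogeneous Landau equation with Maxwellian molecules in dimension $d\ge2$, for an initial fluctuation in a Shubin space of arbitrary index. Let $\kappa$ be the operator norm of the traceless part of the initial second moment matrix. If $\kappa\le d-1$, which is true for every non-negative datum, the Cauchy problem is globally well posed and the solution belongs to the Gelfand--Shilov space $\GS$ for positive times. We give an explicit Gelfand--Shilov radius which is optimal at every time. For every second moment matrix with $\kappa>d-1$, there are Schwartz data without any local weak solution. In dimension three, the exact threshold in the smallness condition of Li and Xu is therefore $\sqrt3$. We also prove that the relative $L^2$ distance from a non-negative solution to the Maxwellian is non-increasing from time zero.
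\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We consider, in dimension $d\ge2$, the Cauchy problem for the spatially homogeneous Landau equation
\begin{equation}\label{landau}
\partial_tf=Q_L(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
with the collision operator of Maxwellian molecules,
\[
Q_L(g,f)(v)=\nabla_v\cdot\int_{\R^d}a(v-v_*)\big(g(v_*)\nabla f(v)-\nabla g(v_*)f(v)\big)\,dv_*,
\]
where $a(v)=|v|^2I-v\otimes v$. Functions and distributions of $v$ are real valued, and no sign is imposed on them unless this is stated. The datum is normalised by
\begin{equation}\label{norm}
\int_{\R^d}f_0\,dv=1,\qquad\int_{\R^d}vf_0\,dv=0,\qquad\int_{\R^d}|v|^2f_0\,dv=d.
\end{equation}
Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The substitution $f=\mu+\sqrt\mu\,g$ turns \eqref{landau} into
\begin{equation}\label{eq}
\partial_tg+\cL g=\bL(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
where
\[
\bL(g,h)=\mu^{-1/2}Q_L(\sqrt\mu\,g,\sqrt\mu\,h),\qquad \cL g=-\bL(\sqrt\mu,g)-\bL(g,\sqrt\mu).
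\]
Condition \eqref{norm} means that $g_0\in\cN^\perp$, with
\[
\cN=\operatorname{span}\{\sqrt\mu,\ v_1\sqrt\mu,\dots,v_d\sqrt\mu,\ |v|^2\sqrt\mu\}.
\]

We use the harmonic oscillator and the Laplace--Beltrami operator,
\[
\cH=-\Delta_v+\frac{|v|^2}4,\qquad\cH_0=\cH-\frac d2,\qquad
\Lambda=-\Delta_{\bS^{d-1}}=-\sum_{i<j}(v_i\partial_j-v_j\partial_i)^2 .
\]
For $k\in\mathbb N$, let $\cE_k=\ker(\cH_0-k)$, let $\bP_k$ be the orthogonal projection on $\cE_k$, and let $\bS_n=\bP_0+\dots+\bP_n$. The norm and the inner product of $L^2(\R^d)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$. The Shubin spaces are
\[
Q^\alpha=\big\{u\in\cS'(\R^d);\ \|u\|_{Q^\alpha}=\|\cH^{\alpha/2}u\|<\infty\big\},\qquad\alpha\in\R.
\]
Their union is $\cS'$ and their intersection is $\cS$. The \emph{Gelfand--Shilov radius} of $u$ is
\begin{equation}\label{rho}
\rho(u)=\sup\Big\{s\in\R;\ \|e^{s\cH_0}u\|^2=\sum_{k\ge0}e^{2sk}\|\bP_ku\|^2<\infty\Big\}.
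\end{equation}
Every tempered distribution has $\rho(u)\ge0$, and the Gelfand--Shilov space $\GS(\R^d)$ consists of those with $\rho(u)>0$.

Villani \cite{V} solved \eqref{landau} for non-negative functions of finite mass and energy, and studied the evolution of their Gaussian tails. For $f_0\ge0$ with $g_0\in L^1\cap L^2$, Morimoto, Pravda-Starov and Xu \cite{MPX} proved that $\|e^{\delta t\cH}g(t)\|\le Ce^{d(d-1)t}(\|g_0\|+1)$ for some $\delta>0$. Radial Shubin data were treated by Li \cite{Li}. For $d=3$, $\alpha\le0$ and $g_0\in Q^\alpha\cap\cN^\perp$, Li and Xu \cite[Theorem 1.1]{LX} constructed a global weak solution with
\begin{equation}\label{LX}
\|e^{c_1t\cH}g(t)\|_{Q^\alpha}\le\|g_0\|_{Q^\alpha},\qquad\text{provided that }\ \|\bS_2g_0\|\le c_0 .
\end{equation}
Their proof allows $c_0$ up to about $0.39$, with a small $c_1>0$. More recently, Caja-Lopez, Delgadino, Gualdani and Taskovic \cite[Theorem 1]{CDGT} obtained $\|g(t)\|\le Ce^{-(d-1)t}\|g_0\|$ for non-negative solutions, and the monotonicity of $\|g(t)\|$ after a waiting time which depends on the anisotropy of $f_0$.

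Here we determine the exact condition on $\bS_2g_0$ and the exact amount of smoothing. For $g\in\cS'\cap\cN^\perp$, the matrix $D(g)=\langle g,v\otimes v\sqrt\mu\rangle$ is symmetric and traceless. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of
\[
D=D(g_0)=\int_{\R^d}v\otimes v\,f_0\,dv-I,
\]
and put
\begin{equation}\label{kappa}
\kappa=\max_j|\lambda_j|,\qquad\tau=\frac12\sum_j|\lambda_j|,\qquad|D|^2=\sum_j\lambda_j^2 .
\end{equation}
The positive eigenvalues add up to $\tau$ and the negative ones to $-\tau$. Hence $\kappa\le\tau$, with equality if $d\le3$. If $f_0\ge0$, then $\lambda_j\ge-1$, and at most $d-1$ eigenvalues are negative. Thus
\begin{equation}\label{pos}
f_0\ge0\quad\Longrightarrow\quad\kappa\le\tau\le d-1 .
\end{equation}
Finally, set
\begin{equation}\label{r}
r_\kappa(t)=(d-1)t-\frac12\log\big(1+\kappa\,m(t)\big),\qquad m(t)=\frac{1-e^{-2(d+1)t}}{d+1}.
\end{equation}
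This function is convex, strictly so if $\kappa>0$, with $r_\kappa(0)=0$ and $r_\kappa'(0)=d-1-\kappa$. It is positive for all $t>0$ exactly when $\kappa\le d-1$. In the critical case, $r_{d-1}(t)=2d(d-1)t^2+O(t^3)$.

\begin{theorem}\label{main}
Let $d\ge2$, $\alpha\in\R$, and let $g_0\in Q^\alpha\cap\cN^\perp$ satisfy
\begin{equation}\label{cond}
\kappa\le d-1,
\end{equation}
which is automatic if $f_0\ge0$.

\noindent{\rm(i)} The problem \eqref{eq} has a unique global weak solution $g$. The map $(t,g_0)\mapsto g(t)$ is continuous for the norm of $Q^\alpha$, and
\begin{equation}\label{est}
\|e^{r_\kappa(t)\cH_0}g(t)\|_{Q^\alpha}\le C\|g_0\|_{Q^\alpha},\qquad t\ge0,
\end{equation}
where $C$ depends only on $d$ and $\alpha$. In particular $g(t)\in\GS(\R^d)$ for all $t>0$.

\noindent{\rm(ii)} Suppose also that $\alpha\le0$ and $\tau\le d-1$; the latter is automatic if $d\le3$ or if $f_0\ge0$. Then the left side of \eqref{est} is non-increasing in $t$, so that \eqref{est} holds with $C=1$. The norm $\|g(t)\|_{Q^\alpha}$ is non-increasing as well, and
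\begin{equation}\label{decay}
\|g(t)\|_{Q^\alpha}\le e^{1-4(d-1)t}\|g_0\|_{Q^\alpha}.
\end{equation}
\end{theorem}

Neither the condition \eqref{cond} nor the radius \eqref{r} can be improved, whatever the matrix $D$ and the index $\alpha$.

\begin{theorem}\label{sharp}
There is a radial function $\phi\in\cS(\R^d)$ with $\bS_2\phi=0$ such that, for each $g_0\in\cS'\cap\cN^\perp$, the following holds for all $\varepsilon\in\R$ with at most one exception.

\noindent{\rm(i)} If $\kappa\le d-1$, the solution with datum $g_0+\varepsilon\phi$ satisfies $\rho(g(t))=r_\kappa(t)$ for all $t\ge0$.

\noindent{\rm(ii)} If $\kappa>d-1$, there is no weak solution with datum $g_0+\varepsilon\phi$ on any interval $[0,T[$, $T>0$.
\end{theorem}

For probability measures, the smoothing effect can be characterised completely.

\begin{theorem}\label{measure}
Let $f_0$ be a probability measure satisfying \eqref{norm}, and let $f(t)$ be the solution of \eqref{landau} given by the law of the Landau process \eqref{process}. Then $f(t)=\mu+\sqrt\mu\,g(t)$ with $g(t)\in\GS(\R^d)$ for every $t>0$ if and only if
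\begin{equation}\label{tail}
\int_{\R^d}e^{c|v|^2}f_0(dv)<\infty\qquad\text{for all }c<\tfrac14 .
\end{equation}
In that case $\rho(g(t))\ge r_\kappa(t)$. If $g_0\in\cS'$, then \eqref{tail} holds and $g$ is the solution of Theorem \ref{main}.
\end{theorem}

\begin{remark}\label{rem}
1) We have $\|\bS_2g_0\|^2=\frac12|D|^2$ by Proposition \ref{algebra}. Since $D$ is traceless, $\kappa^2\le\frac{d-1}d|D|^2$, with equality for the multiples of $\operatorname{diag}(d-1,-1,\dots,-1)$. Let $d=3$. Then $\kappa\le\frac2{\sqrt3}\|\bS_2g_0\|$, $r_\kappa(t)\ge(2-\kappa)t$, and $\cH_0\ge\frac47\cH$ on $\cN^\perp$. So \eqref{LX} holds for every $c_0<\sqrt3$, with $c_1=\frac87(1-c_0/\sqrt3)$. For $c_0=\sqrt3$, existence and smoothing persist, but by Theorem \ref{sharp} the estimate \eqref{LX} fails for every $c_1>0$. For $c_0>\sqrt3$, existence fails.

2) For $\alpha=0$ we have $\|g\|^2=\int(f/\mu-1)^2\mu\,dv$, so Theorem \ref{main}(ii) removes the waiting time of \cite{CDGT} in every dimension. The rate in \eqref{decay} is the spectral gap of $\cL$, and is optimal. For a different functional, the entropy production, a similar waiting time was recently removed in \cite{JQHL}.

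3) Positivity does not improve the radius. For each traceless $D$ with $I+D>0$, there is a positive $f_0$ with $g_0\in\cS\cap\cN^\perp$, $D(g_0)=D$ and $\rho(g(t))=r_\kappa(t)$ for all $t\ge0$.

4) The reduction of \eqref{landau} to a linear equation is taken from \cite{V}. Its expression by creation operators, and the Cauchy--Schwarz argument behind \eqref{B1}, come from \cite{MPX}, where the strict inequality $\kappa<d-1$ is already used in $L^2$. The construction through a triangular system follows \cite{LX}. The new ingredients are the weight \eqref{r}, the use of the angular dissipation in Proposition \ref{tri}, and the matching lower bounds of Section \ref{S5}.

5) The critical case occurs for very simple probability measures, as follows.
\end{remark}

\begin{example}\label{ex}
Let $d=3$ and $f_0=\frac23\delta_0+\frac16(\delta_{3e_1}+\delta_{-3e_1})$. Then $g_0\in Q^\alpha\cap\cN^\perp$ for $\alpha<-\frac32$, $\|\bS_2g_0\|=\sqrt3$, and
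\[
\rho(g(t))=-\frac12\log\frac{3e^{-4t}-e^{-12t}}2=12t^2+O(t^3).
\]
\end{example}

Section \ref{S2} reduces \eqref{eq} to a triangular linear system. Section \ref{S3} contains the trilinear estimates. Theorems \ref{main} and \ref{measure} are proved in Section \ref{S4}, and Theorem \ref{sharp} in Section \ref{S5}. The algebraic computations are postponed to Section \ref{S6}. The Appendix treats Example \ref{ex}, item 3) of Remark \ref{rem}, and some standard facts on Hermite series.

\section{Spectral reduction and formal solutions}\label{S2}

Let $A_j^\pm=\frac{v_j}2\mp\partial_j$. These operators are adjoint to each other, $[A_i^-,A_j^+]=\delta_{ij}$, and $\cH_0=\sum_jA_j^+A_j^-$. The Hermite functions $\Psi_\beta=(\beta!)^{-1/2}(A^+)^\beta\sqrt\mu$, $|\beta|=k$, form an orthonormal basis of $\cE_k$.

A \emph{formal series} is an expression $u=\sum_\beta c_\beta\Psi_\beta=\sum_ku_k$, with $u_k=\bP_ku\in\cE_k$ and no growth condition. The definition \eqref{rho} applies to it and gives $\rho(u)\in[-\infty,+\infty]$. Its Bargmann transform \cite{B} is the power series
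\[
\widetilde u(z)=\sum_\beta c_\beta\frac{z^\beta}{\sqrt{\beta!}},\qquad z\in\mathbb C^d .
\]
We write $z\cdot z=\sum_jz_j^2$ and $|z|^2=\sum_j|z_j|^2$. A measure $f$ with moments of all orders defines a formal series $u=\mu^{-1/2}f$, because each $\mu^{-1/2}\Psi_\beta$ is a polynomial. If $e^{c|v|^2}$ is integrable against $|f|$ for some $c>0$, the generating function of the Hermite polynomials gives
\begin{equation}\label{laplace}
\widetilde u(z)=\int_{\R^d}e^{z\cdot v-z\cdot z/2}f(dv).
\end{equation}

The Bargmann transform commutes with rotations, and changes $A_j^+$, $A_j^-$, $\cH_0$ into $z_j$, $\partial_{z_j}$, $z\cdot\nabla_z$. It identifies $\cE_k$ with the homogeneous polynomials of degree $k$. This space is the orthogonal sum, over $2n+l=k$, of the spaces of products $(z\cdot z)^nY(z)$ with $Y$ harmonic and homogeneous of degree $l$. On these, $\Lambda=l(l+d-2)$. Therefore, if $\Pi$ is the orthogonal projection on radial functions,
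\begin{equation}\label{ang}
\Lambda\ge d-1\ \text{ on }\cE_k\text{ for odd }k,\qquad\Lambda\ge2d(1-\Pi)\ \text{ on }\cE_k\text{ for even }k.
\end{equation}
For a real symmetric traceless matrix $D$, put
\[
B_D=\sum_{i,j}D_{ij}A_i^+A_j^+ .
\]
This operator maps $\cE_k$ to $\cE_{k+2}$. It corresponds to multiplication by the harmonic polynomial $Dz\cdot z$.

Since $a$ is a quadratic polynomial, $h\mapsto\bL(g,h)$ is a differential operator whose coefficients are polynomials depending linearly on $\bS_2g$. Thus $\bL(g,h)$ is defined for all $g,h\in\cS'$. For $f=\mu+\sqrt\mu\,g$ and a polynomial $P$, integration by parts and the identity $\nabla\cdot a=-(d-1)v$ give
\begin{equation}\label{weakform}
\langle Q_L(f,f),P\rangle=\big\langle f\otimes f,\ a(v-v_*):\nabla^2P(v)-2(d-1)(v-v_*)\cdot\nabla P(v)\big\rangle .
\end{equation}
The following identities are essentially contained in \cite{LMPX,MPX,LX}. A short proof is given in Section \ref{S6}.

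\begin{proposition}\label{algebra}
For every $g\in\cS'$ we have $\bL(g,g)-\cL g\in\cN^\perp$. For $g\in\cS'\cap\cN^\perp$ and $h\in\cS'$,
\begin{align*}
&{\rm(i)}\quad\ \ \bS_2g=\bP_2g=\tfrac12B_{D(g)}\sqrt\mu,\qquad\|\bS_2g\|^2=\tfrac12|D(g)|^2;\\
&{\rm(ii)}\quad\ \bL(g,h)=-B_{D(g)}h;\\
&{\rm(iii)}\quad\cL g=\big((d-1)\cH_0+\Lambda+2\bP_2\big)g .
\end{align*}
\end{proposition}

In particular $\cL=4d$ on $\cE_2\cap\cN^\perp$. Using \eqref{ang} for $k=3$, we also get
\begin{equation}\label{gap}
\cL\ge4(d-1)\quad\text{on }\cN^\perp .
\end{equation}

Fix a real symmetric traceless matrix $D$. For formal series orthogonal to $\cN$, whose components of degree $0$ and $1$ therefore vanish, consider the linear system
\begin{equation}\label{system}
\frac d{dt}u_k+\cL u_k=-e^{-4dt}B_Du_{k-2},\qquad k\ge2 .
\end{equation}
Each equation is finite dimensional, and its right side involves only a lower degree. By induction on $k$, every initial series orthogonal to $\cN$ gives a unique solution $u(t)=U_D(t)u(0)$, $t\ge0$, which remains orthogonal to $\cN$. The map $U_D(t)$ is linear, and $u_k(t)$ depends continuously on $(t,D,\bS_ku(0))$.

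\begin{definition}\label{weak}
Let $0<T\le\infty$. A weak solution of \eqref{eq} on $[0,T[$ is a map $g\in C^0([0,T[;\cS')$ such that
\[
\langle g(t)-g_0,\varphi\rangle=\int_0^t\big\langle\bL(g(s),g(s))-\cL g(s),\varphi\big\rangle\,ds,\qquad\varphi\in\cS,\quad0\le t<T .
\]
\end{definition}

Such a $g$ is of class $C^1$ with values in $\cS'$. The time dependent test functions used in \cite{LX} therefore lead to the same notion.

\begin{theorem}\label{formal}
Let $g_0\in\cS'\cap\cN^\perp$ and $D=D(g_0)$. A map $g\in C^0([0,T[;\cS')$ is a weak solution of \eqref{eq} if and only if its Hermite series is $U_D(t)g_0$ for all $t\in[0,T[$.
\end{theorem}

\begin{proof}
Let $g$ be a weak solution. By the first assertion of Proposition \ref{algebra}, $g(t)\in\cN^\perp$ for all $t$. Hence $\partial_tg+\cL g=-B_{D(g(t))}g$. Applying $\bP_2$ and using $\bP_0g=0$, we find $\bP_2g(t)=e^{-4dt}\bP_2g_0$. Thus $D(g(t))=e^{-4dt}D$, and the components of $g$ solve \eqref{system}.

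Conversely, let $g(t)=U_D(t)g_0$. The case $k=2$ of \eqref{system} gives $D(g(t))=e^{-4dt}D$. So the identity of Definition \ref{weak} holds for Hermite functions $\varphi$. Their span is dense in $\cS$, and $g(s)$ stays in an equicontinuous subset of $\cS'$ for $0\le s\le t$. The identity therefore holds for all $\varphi\in\cS$.
\end{proof}

Weak solutions are thus unique, and it remains to find the growth of the components of $U_D(t)g_0$.

\section{The trilinear estimates}\label{S3}

In this section $D$ is any real symmetric traceless matrix, and $\kappa,\tau,|D|$ are given by \eqref{kappa}. Let $B_k:\cE_k\to\cE_{k+2}$ be the restriction of $B_D$. The following operator norms are computed in Section \ref{S6}.

\begin{proposition}\label{blocks}
{\rm1)} For every $k\ge0$,
\begin{equation}\label{B1}
\|B_k\|^2\le\kappa(k+2)(\kappa k+2\tau).
\end{equation}

\noindent{\rm2)} Let $\gamma=\dfrac{2|D|^2}{d(d+2)}$. For even $k\ge2$,
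\begin{equation}\label{B2}
\Pi B_k\Pi=0,\qquad\|B_k\Pi\|^2=\gamma(k+d)(k+d+2),\qquad\|\Pi B_k\|^2=\gamma k(k+2).
\end{equation}
\end{proposition}

The estimate \eqref{B1} bounds the nonlinear term by $\kappa\cH_0+\tau$. We now show that the constant $\tau$ can be absorbed by $\Lambda$. The difficulty comes from radial functions, on which $\Lambda$ vanishes.

\begin{proposition}\label{tri}
Assume $\tau\le d-1$. For every finite sum $h=\sum_kh_k\in\cN^\perp$,
\begin{equation}\label{trilinear}
\sum_{k\ge2}|(B_kh_k,h_{k+2})|\le\big((\kappa\cH_0+\Lambda)h,h\big).
\end{equation}
In particular $|(\bL(g,h),h)|\le(\cL h,h)$ if $g\in\cS'\cap\cN^\perp$ and $D(g)=D$.
\end{proposition}

\begin{proof}
We may assume $\kappa>0$. Both sides of \eqref{trilinear} split according to the parity of $k$. By \eqref{B1},
\[
|(B_kh_k,h_{k+2})|\le\tfrac12(\kappa k+2\tau)\|h_k\|^2+\tfrac12\kappa(k+2)\|h_{k+2}\|^2 .
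\]
The sum over odd $k$ is at most $\sum_{k\text{ odd}}(\kappa k+\tau)\|h_k\|^2$. Since $\tau\le d-1$, \eqref{ang} settles the odd part.

For even $k\ge2$, set
\[
\ell_k=\kappa k+2d,\qquad\eta_2=0,\qquad\eta_k=\frac{2d}{\kappa k}\ \ (k\ge4),\qquad J_k=(1+\eta_k\Pi)^{1/2}\ \text{ on }\cE_k .
\]
Because $h\in\cN^\perp$, we have $\Pi h_2=0$. Hence, for all even $k\ge2$,
\begin{equation}\label{Jk}
\ell_k\|J_k^{-1}h_k\|^2=\kappa k\|h_k\|^2+2d\|(1-\Pi)h_k\|^2\le\big((\kappa\cH_0+\Lambda)h_k,h_k\big).
\end{equation}
We claim that
\begin{equation}\label{claim}
\|J_{k+2}B_kJ_k\|^2\le\ell_k\ell_{k+2}.
\end{equation}
This implies
\[
|(B_kh_k,h_{k+2})|\le\tfrac12\ell_k\|J_k^{-1}h_k\|^2+\tfrac12\ell_{k+2}\|J_{k+2}^{-1}h_{k+2}\|^2,
\]
and the even part of \eqref{trilinear} then follows from \eqref{Jk} by summation.

To prove \eqref{claim}, note that $\Pi B_kJ_k=\Pi B_k$, since $\Pi B_k\Pi=0$. Also $\|B_kJ_k\|^2=\|B_kB_k^*+\eta_kB_k\Pi B_k^*\|$. Therefore
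\begin{align*}
\|J_{k+2}B_kJ_k\|^2&\le\|B_kJ_k\|^2+\eta_{k+2}\|\Pi B_kJ_k\|^2\\
&\le\|B_k\|^2+\eta_k\|B_k\Pi\|^2+\eta_{k+2}\|\Pi B_k\|^2=\|B_k\|^2+2d\,y_k,
\end{align*}
where, by \eqref{B2},
\[
y_2=\frac{2\gamma}\kappa,\qquad y_k=\frac\gamma\kappa\Big(2(k+d+1)+\frac{d(d+2)}k\Big)\quad(k\ge4).
\]
The inequalities $|D|^2\le d\kappa^2$ and $|D|^2\le2\kappa\tau$ give $\gamma\le2\kappa^2/(d+2)$ and $\gamma d(d+2)\le4\kappa\tau$. Thus $y_2\le\kappa$, and for $k\ge4$,
\[
y_k\le\kappa\Big(\frac{4(k-4)}{d+2}+4+\frac{12}{d+2}\Big)+\frac{4\tau}k\le\kappa\Big(k+1+\frac6d\Big)+\tau .
\]
Here we used $d\ge2$ and $\frac{12}{d+2}\le1+\frac6d$, which is equivalent to $d^2-4d+12\ge0$. As $\kappa+\tau\le2d$, we obtain in all cases
\[
y_k\le\ell_k+\frac{\kappa(k+2)}d .
\]
Together with \eqref{B1} and $2\tau+2\le2d$, this gives
\[
\|J_{k+2}B_kJ_k\|^2\le\kappa(k+2)(\kappa k+2\tau+2)+2d\,\ell_k\le\big(\kappa(k+2)+2d\big)\ell_k,
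\]
which is \eqref{claim}. The last assertion follows from Proposition \ref{algebra} and $\kappa\le d-1$.
\end{proof}

\section{The convergence of the formal solution}\label{S4}

Let $D$ be as in Section \ref{S3}, and let $u(t)=U_D(t)u(0)$ solve \eqref{system}. Given $n\ge2$, $\alpha\in\R$ and a $C^1$ function $r(t)$, put
\[
h(t)=e^{r(t)\cH_0}\cH^{\alpha/2}\bS_nu(t),\qquad b(t)=e^{2r(t)-4dt},\qquad q_k=\Big(1+\frac4{2k+d}\Big)^{\alpha/2}.
\]
For $2\le k\le n$, the system \eqref{system} reads
\[
h_k'+(\cL-r'k)h_k=-b\,q_{k-2}B_{k-2}h_{k-2}.
\]
Taking the inner product with $h_k$ and summing, we get
\begin{equation}\label{energy}
\frac12\frac d{dt}\|h\|^2+\big((\cL-r'\cH_0)h,h\big)\le b\sum_{k\ge2}q_k|(B_kh_k,h_{k+2})| .
\end{equation}
We choose $r$ so that the terms of order $k$ cancel exactly:
\begin{equation}\label{ode}
r'=d-1-\kappa e^{2r-4dt},\qquad r(0)=\sigma\in\R .
\end{equation}
This equation is linear in $e^{-2r}$, and its solution is
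\[
r_{\kappa,\sigma}(t)=(d-1)t-\frac12\log\big(e^{-2\sigma}+\kappa\,m(t)\big).
\]
Note that $r_{\kappa,0}=r_\kappa$. For $r=r_{\kappa,\sigma}$, Proposition \ref{algebra}(iii) gives
\begin{equation}\label{coer}
\cL-r'\cH_0\ge\kappa b\,\cH_0+\Lambda\quad\text{on }\cN^\perp .
\end{equation}

\begin{proposition}\label{upper}
There is $\nu\ge0$, depending only on $d$ and $\alpha$, such that for all $D$, all $\sigma\in\R$ and all $t\ge0$,
\begin{equation}\label{up}
\|e^{r_{\kappa,\sigma}(t)\cH_0}u(t)\|_{Q^\alpha}\le\big(1+\kappa e^{2\sigma}m(t)\big)^{\nu/4}\|e^{\sigma\cH_0}u(0)\|_{Q^\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Since $q_k^2=1+O(1/k)$, there is $\nu\ge0$ with $q_k^2(k+d)\le k+\nu$ for all $k$. By \eqref{B1} and $2\tau\le d\kappa$,
\[
q_k|(B_kh_k,h_{k+2})|\le\frac\kappa2(k+\nu)\|h_k\|^2+\frac\kappa2(k+2)\|h_{k+2}\|^2 .
\]
The right side of \eqref{energy} is therefore at most $\kappa b\,((\cH_0+\frac\nu2)h,h)$. For $r=r_{\kappa,\sigma}$, \eqref{coer} yields $\frac d{dt}\|h\|^2\le\nu\kappa b\|h\|^2$. By \eqref{ode},
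\[
\int_0^t\kappa b\,ds=(d-1)t+\sigma-r_{\kappa,\sigma}(t)=\frac12\log\big(1+\kappa e^{2\sigma}m(t)\big).
\]
We apply Gronwall's lemma and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{persist}
If $\rho(u(0))\ge\sigma$, then $\rho(u(t))\ge r_{\kappa,\sigma}(t)$ for all $t\ge0$. If this inequality is strict at some time $t_1$, it is strict for all $t\ge t_1$.
\end{corollary}

\begin{proof}
For the first assertion, apply \eqref{up} with $\alpha=0$ and $\sigma'<\sigma$, and let $\sigma'\to\sigma$. For the second, put $D_1=e^{-4dt_1}D$, $\kappa_1=e^{-4dt_1}\kappa$ and $\sigma_1=r_{\kappa,\sigma}(t_1)$. Uniqueness for \eqref{system} and \eqref{ode} gives
\[
u(t_1+t)=U_{D_1}(t)u(t_1),\qquad r_{\kappa,\sigma}(t_1+t)=r_{\kappa_1,\sigma_1}(t).
\]
If $\rho(u(t_1))\ge\sigma_2>\sigma_1$, then $\rho(u(t_1+t))\ge r_{\kappa_1,\sigma_2}(t)>r_{\kappa_1,\sigma_1}(t)$.
\end{proof}

We can now prove Theorems \ref{main} and \ref{measure}.

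\smallskip\noindent
{\bf Convergence and continuity in Shubin space.}
Let $g_0$ be as in Theorem \ref{main}, $D=D(g_0)$ and $g(t)=U_D(t)g_0$. Since $\kappa m(t)\le1$, Proposition \ref{upper} with $\sigma=0$ gives \eqref{est} with $C=2^{\nu/4}$. As $r_\kappa\ge0$, the series $g(t)$ converges in $Q^\alpha$.

Let $t_j\to t$, and let $g_0^j\to g_0$ in $Q^\alpha\cap\cN^\perp$, with $\kappa_j\le d-1$. The corresponding sequence $g^j(t_j)$ is bounded in $Q^\alpha$, and its Hermite coefficients converge to those of $g(t)$. So it converges weakly to $g(t)$. If $t>0$, then $r_{\kappa_j}(t_j)\to r_\kappa(t)>0$, and by \eqref{est} the tails of the Hermite series are uniformly small. If $t=0$, then \eqref{up} gives $\limsup\|g^j(t_j)\|_{Q^\alpha}\le\|g_0\|_{Q^\alpha}$. In both cases the convergence is strong.

In particular $g\in C^0([0,\infty[;Q^\alpha)$. By Theorem \ref{formal}, $g$ is the unique weak solution. This proves Theorem \ref{main}(i).

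\smallskip\noindent
{\bf Monotonicity and decay.}
Let $\alpha\le0$, so that $q_k\le1$, and let $\tau\le d-1$. Take $u=g$ and $r=r_\kappa$. Then $b\le1$, because $r_\kappa(t)\le(d-1)t$. From \eqref{energy}, \eqref{coer} and Proposition \ref{tri},
\[
\frac12\frac d{dt}\|h\|^2\le-(1-b)(\Lambda h,h)\le0 .
\]
Next take $r=0$. Since $\kappa\cH_0+\Lambda\le\cL$, we obtain from \eqref{energy}, Proposition \ref{tri} and \eqref{gap}
\[
\frac12\frac d{dt}\|h\|^2\le-(1-e^{-4dt})(\cL h,h)\le-4(d-1)(1-e^{-4dt})\|h\|^2 .
\]
We integrate both inequalities, note that $\int_0^\infty4(d-1)e^{-4ds}ds\le1$, and let $n\to\infty$. This proves Theorem \ref{main}(ii). \qed

\begin{remark}
1) By \eqref{system}, $\bP_3g(t)=e^{-t\cL}\bP_3g_0$, and $4(d-1)$ is an eigenvalue of $\cL$ on $\cE_3$. So the rate in \eqref{decay} is optimal.

2) In high dimension, \eqref{cond} alone does not give $C=1$. Let $d\ge68$ be even and $\lambda_j=(-1)^j(d-1)$. Take $p=\frac12B_D\sqrt\mu$ and $g_0=p-B_Dp/(16d+8)$. We have $\cL\le8d+4$ on $\cE_4$, and $[B_D^*,B_D]\ge2|D|^2=2d(d-1)^2$. Hence
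\[
\frac12\frac d{dt}\|\bS_4g\|^2\Big|_{t=0}\ge\frac{\|B_Dp\|^2}{32d+16}-4d\|p\|^2\ge\Big(\frac{d(d-1)^2}{16d+8}-4d\Big)\|p\|^2>0,
\]
and $\|g(t)\|>\|g_0\|$ for small $t>0$.
\end{remark}

\noindent
{\bf Probability measures.}
Let $f_0$ be a probability measure satisfying \eqref{norm}. We write the Landau process (see \cite{G}) in a factorised form, an idea due to Delarue, Menozzi and Nualart \cite{DMN}. By \eqref{pos}, the matrix $\Sigma_t=\sqrt2\,((d-1)I-e^{-4dt}D)^{1/2}$ is well defined. Let $X_0$ have law $f_0$, and let $W$ and $W^{ij}$ be standard Brownian motions in $\R^d$ and in $\R$, all of these being independent. Define $O_t\in SO(d)$ by the Stratonovich equation
\[
dO_t=\sqrt2\sum_{i<j}(e_j\otimes e_i-e_i\otimes e_j)O_t\circ dW^{ij}_t,\qquad O_0=I,
\]
and let $f(t)$ be the law of
\begin{equation}\label{process}
X_t=e^{-(d-1)t}O_t\Big(X_0+\int_0^te^{(d-1)s}O_s^{-1}\Sigma_s\,dW_s\Big).
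\end{equation}
By It\^o's formula, the generator of $X_t$ is
\[
\big(a(v)+(d-1)I-e^{-4dt}D\big):\nabla^2-2(d-1)v\cdot\nabla .
\]
Hence $\mathbb EX_t=0$, and $M=\mathbb E[X_t\otimes X_t]$ solves
\[
M'=2(\operatorname{tr}M+d-1)I-(4d-2)M-2e^{-4dt}D,
\]
so that $M=I+e^{-4dt}D$. The diffusion matrix above is thus $a*f(t)$, and $f$ solves \eqref{landau} in the weak form \eqref{weakform}, for test functions in $C_c^\infty$. Conditionally on $(X_0,O)$, the integral in \eqref{process} is a centred Gaussian vector whose covariance has a deterministic bound.

\begin{proof}[Proof of Theorem \ref{measure}]
Assume \eqref{tail}. Then $X_t$ has moments of all orders, locally bounded in time, and the weak form holds for polynomials. Tested against Hermite functions, the identities of Proposition \ref{algebra} involve only finitely many moments. The first half of the proof of Theorem \ref{formal} therefore shows that the formal series $g(t)=\mu^{-1/2}f(t)-\sqrt\mu$ equals $U_D(t)g_0$.

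By \eqref{laplace} and $x\cdot v\le c|v|^2+|x|^2/(4c)$, we have for $0<c<\frac14$
\[
|1+\widetilde{g_0}(x+iy)|\le C_c\exp\Big(\Big(\frac1{4c}-\frac12\Big)|x|^2+\frac12|y|^2\Big).
\]
Letting $c\to\frac14$, we get $\rho(g_0)\ge0$ from Lemma \ref{facts}(ii). Corollary \ref{persist} gives $\rho(g(t))\ge r_\kappa(t)>0$ for $t>0$. So the series $g(t)$ defines a function of $\GS$, and $f(t)=\mu+\sqrt\mu\,g(t)$ as measures by Lemma \ref{facts}(iii).

Conversely, suppose that $g(t)\in\GS\subset L^\infty$ for all $t>0$. Then $\mathbb Ee^{c|X_t|^2}<\infty$ for $0<c<\frac14$. Jensen's inequality, conditionally on $(X_0,O)$, gives
\[
\mathbb E\exp\big(ce^{-2(d-1)t}|X_0|^2\big)\le\mathbb Ee^{c|X_t|^2}<\infty .
\]
Since $t>0$ is arbitrary, \eqref{tail} follows.

Finally, if $g_0\in\cS'$, then $\mu^{-1/2}f_0$ is a non-negative tempered distribution, hence a measure of polynomial growth. This implies \eqref{tail}, and $g(t)=U_D(t)g_0$ is the solution of Theorem \ref{main}.
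\end{proof}

\section{The optimality of the radius and of the threshold}\label{S5}

We restrict the Bargmann transform to large spheres of $\R^d$ or of $i\R^d$. There it solves a heat equation with a real potential, and the maximum principle applies. The lower bound comes from a logarithmic test function, in the spirit of Nash \cite{N}.

\begin{lemma}\label{lower}
Let $u(t)$, $t\ge0$, be a formal series solving
\begin{equation}\label{full}
\partial_tu+\big((d-1)\cH_0+\Lambda+e^{-4dt}B_D\big)u=0 .
\end{equation}
Suppose that for each $T$ there is $s_T\in\R$ with $\sup_{t\le T}\|e^{s_T\cH_0}u(t)\|<\infty$. Let $\zeta\in\{1,i\}$ be such that $V(\omega)=-\zeta^2D\omega\cdot\omega$ has maximum $\kappa$ on $\bS^{d-1}$. Assume that $\widetilde u(0,\zeta x)>0$ for all large $x\in\R^d$, and that
\begin{equation}\label{growth}
\liminf_{|x|\to\infty}\frac2{|x|^2}\log\widetilde u(0,\zeta x)\ge e^{-2\sigma}.
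\end{equation}
Then $\rho(u(t))\le r_{\kappa,\sigma}(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
On $[0,T]$, the hypothesis and \eqref{full} give $\|u_k\|+\|u_k'\|\le C(1+k)^2e^{-s_Tk}$. By Lemma \ref{facts}(i), the series $\widetilde u$ and $\partial_t\widetilde u$ converge locally uniformly on $[0,\infty[\times\mathbb C^d$. They satisfy
\[
\partial_t\widetilde u+(d-1)z\cdot\nabla_z\widetilde u+\Lambda\widetilde u+e^{-4dt}(Dz\cdot z)\widetilde u=0 .
\]
For $R>0$ and $\omega\in\bS^{d-1}$, put $G(t,\omega)=\widetilde u(t,\zeta Re^{(d-1)t}\omega)$. Then
\[
\partial_tG=\Delta_{\bS^{d-1}}G+R^2e^{-2(d+1)t}V(\omega)G .
\]
For large $R$ we have $G(0,\cdot)>0$. By uniqueness and the maximum principle, $G$ is real and positive for all $t$.

Let $\chi$ be a smooth real function on the sphere with $\int\chi^2=1$. Integrating by parts,
\begin{align*}
\frac d{dt}\int\chi^2\log G&=\int|\chi\nabla\log G-\nabla\chi|^2-\int|\nabla\chi|^2+R^2e^{-2(d+1)t}\int V\chi^2\\
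&\ge-\int|\nabla\chi|^2+\frac{R^2}2m'(t)\int V\chi^2 .
\end{align*}
Consequently
\[
\max_\omega\log G(t,\omega)\ge\min_\omega\log G(0,\omega)+\frac{R^2}2m(t)\int V\chi^2-t\int|\nabla\chi|^2 .
\]
Let $s<\rho(u(t))$. By Lemma \ref{facts}(i), the left side is at most $C+\frac{R^2}2e^{2(d-1)t-2s}$, with $C$ independent of $R$. We divide by $R^2/2$ and let $R\to\infty$. With \eqref{growth}, this gives
\[
e^{2(d-1)t-2s}\ge e^{-2\sigma}+m(t)\int V\chi^2 .
\]
The supremum of $\int V\chi^2$ over $\chi$ is $\kappa$. Hence $s\le r_{\kappa,\sigma}(t)$.
\end{proof}

We now construct $\phi$. Let $w$ be the probability density on $]-1,1[$ proportional to $\exp(-1/(1-\theta^2))$. Define the formal series $\phi$ by
\begin{equation}\label{phi}
\widetilde\phi(z)=\int_{-1}^1\Big(\cosh\frac{\theta\,z\cdot z}2-1\Big)w(\theta)\,d\theta=\sum_{n\ge1}\frac{w_n}{(2n)!}\Big(\frac{z\cdot z}2\Big)^{2n},
\end{equation}
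where $w_n=\int_{-1}^1\theta^{2n}w(\theta)\,d\theta$.

\begin{proposition}\label{extremal}
The series $\phi$ defines a radial Schwartz function with $\bS_2\phi=0$. For every real symmetric traceless $D$ and every $\sigma\in\R$,
\[
\rho\big(U_D(t)e^{-\sigma\cH_0}\phi\big)=r_{\kappa,\sigma}(t),\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
The series is radial and contains only the degrees $4n$, $n\ge1$. By \eqref{fischer} below,
\[
\|\bP_{4n}\phi\|^2=w_n^2\frac{\Gamma(2n+d/2)}{\Gamma(d/2)\,(2n)!}.
\]
The fraction grows at most polynomially. Since $w$ vanishes to infinite order at $\pm1$, we have $w_n=O(n^{-j})$ for every $j$. Thus $\phi\in\cS$.

Put $u(t)=U_D(t)e^{-\sigma\cH_0}\phi$. Corollary \ref{persist} gives $\rho(u(t))\ge r_{\kappa,\sigma}(t)$. Since $\bP_2u(t)=0$, the series $u$ solves \eqref{full}, and \eqref{up} provides the bound required in Lemma \ref{lower}. For both $\zeta=1$ and $\zeta=i$, and for $0<\delta<1$,
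\[
\widetilde u(0,\zeta x)=\widetilde\phi(e^{-\sigma}\zeta x)\ge\Big(\cosh\frac{(1-\delta)e^{-2\sigma}|x|^2}2-1\Big)\int_{1-\delta}^1w(\theta)\,d\theta .
\]
So \eqref{growth} holds for both values of $\zeta$. Either $-\kappa$ or $\kappa$ is an eigenvalue of $D$, so one of them is admissible in Lemma \ref{lower}. This gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
All the data $g_0+\varepsilon\phi$ belong to $\cS'\cap\cN^\perp$ and have the same matrix $D$. Their formal solutions are
\[
g^\varepsilon(t)=U_D(t)g_0+\varepsilon\,U_D(t)\phi,
\]
and $\rho(g^\varepsilon(t))\ge r_\kappa(t)$ by Corollary \ref{persist}. Call $\varepsilon$ exceptional if this inequality is strict at some time. Suppose that $\varepsilon\ne\varepsilon'$ are both exceptional. By Corollary \ref{persist}, both inequalities are strict at a common time $t$. Then $U_D(t)\phi=(g^\varepsilon(t)-g^{\varepsilon'}(t))/(\varepsilon-\varepsilon')$ has radius larger than $r_\kappa(t)$, which contradicts Proposition \ref{extremal}.

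Hence, for all $\varepsilon$ but at most one, $\rho(g^\varepsilon(t))=r_\kappa(t)$ for all $t\ge0$. This proves (i). If $\kappa>d-1$, then $r_\kappa(t)<0$ for all small $t>0$. For these $t$, the series $g^\varepsilon(t)$ is not the Hermite series of a tempered distribution. By Theorem \ref{formal}, there is no weak solution.
\end{proof}

\begin{remark}
Let $\kappa>d-1$ and $\rho(g_0)\ge\sigma>0$. By Proposition \ref{upper} and Theorem \ref{formal}, a solution exists as long as $r_{\kappa,\sigma}$ stays positive. The proof above, applied to $g_0+\varepsilon e^{-\sigma\cH_0}\phi$, shows that for all $\varepsilon$ but at most one the solution cannot reach a time where $r_{\kappa,\sigma}<0$. For $d=3$ we have $e^{-2r_{\kappa,\sigma}(t)}>\frac\kappa4(e^{-4t}-e^{-12t})$, and the maximum of the right side is $\kappa/(6\sqrt3)$. So for $\kappa\ge6\sqrt3$, breakdown in finite time occurs for data of arbitrarily large radius. We do not classify the individual data with $\kappa>d-1$ that have a solution.
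\end{remark}

\section{The technical computations}\label{S6}

\begin{proof}[Proof of Proposition \ref{algebra}]
We have $\bL(g,g)-\cL g=\mu^{-1/2}Q_L(f,f)$ with $f=\mu+\sqrt\mu\,g$. For $P=1$, $v_j$ and $|v|^2$, the test function on the right side of \eqref{weakform} is respectively
\[
0,\qquad-2(d-1)(v-v_*)_j,\qquad2(d-1)(|v_*|^2-|v|^2).
\]
Each of these is antisymmetric in $(v,v_*)$, which proves the first assertion.

Let now $g\in\cS'\cap\cN^\perp$ and $D=D(g)$. Then $\bP_0g=\bP_1g=0$. Since $A_i^+A_j^+\sqrt\mu=(v_iv_j-\delta_{ij})\sqrt\mu$, the Bargmann transform of $\bP_2g$ is
\[
\frac12\sum_{i,j}\big\langle g,(v_iv_j-\delta_{ij})\sqrt\mu\big\rangle z_iz_j=\frac12Dz\cdot z .
\]
In coordinates where $D$ is diagonal, $B_D\sqrt\mu=\sqrt2\sum_j\lambda_j\Psi_{2e_j}$. Hence
\begin{equation}\label{Bmu}
\|B_D\sqrt\mu\|^2=2|D|^2,
\end{equation}
and (i) follows.

The distribution $F=\sqrt\mu\,g$ has zero mass, momentum and energy. Thus $a*F=-D$ and $(\nabla\cdot a)*F=0$, so that $Q_L(F,G)=-D:\nabla^2G$. Since $\mu^{-1/2}\partial_j\mu^{1/2}=-A_j^+$ as operators, this gives (ii).

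Similarly, $a*\mu=a(v)+(d-1)I$ and $(\nabla\cdot a)*\mu=-(d-1)v$. As $\nabla\cdot(a\nabla G)=-\Lambda G$,
\[
Q_L(\mu,G)=-\Lambda G+(d-1)\nabla\cdot(\nabla G+vG).
\]
With $\mu^{-1/2}(\partial_j+v_j)\mu^{1/2}=A_j^-$, we get $\bL(\sqrt\mu,g)=-(\Lambda+(d-1)\cH_0)g$. By (i) and (ii), $\bL(g,\sqrt\mu)=-2\bP_2g$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
After a rotation, $D$ is diagonal. For $p\in\cE_k$, we have $\sum_j\|A_j^-p\|^2=k\|p\|^2$ and $\|A_j^+p\|^2=\|A_j^-p\|^2+\|p\|^2$. If $q\in\cE_{k+2}$, then
\begin{align*}
|(B_kp,q)|^2=\Big|\sum_j\lambda_j(A_j^+p,A_j^-q)\Big|^2&\le\sum_j|\lambda_j|\|A_j^+p\|^2\ \sum_j|\lambda_j|\|A_j^-q\|^2\\
&\le(\kappa k+2\tau)\,\kappa(k+2)\,\|p\|^2\|q\|^2 .
\end{align*}
This is \eqref{B1}.

For \eqref{B2}, we identify functions with their Bargmann transforms and keep the same norm. The adjoint of multiplication by $z\cdot z$ is $\Delta_z$. If $Y$ is harmonic and homogeneous of degree $l$, then
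\[
\Delta_z\big((z\cdot z)^nY\big)=2n(2n+2l+d-2)(z\cdot z)^{n-1}Y .
\]
By induction on $n$,
\begin{equation}\label{fischer}
\|(z\cdot z)^nY\|^2=4^nn!\,\frac{\Gamma(n+l+d/2)}{\Gamma(l+d/2)}\,\|Y\|^2 .
\end{equation}
Let $k=2n\ge2$. The radial part of $\cE_k$ is spanned by $p_n=(z\cdot z)^n$. The polynomial $B_Dp_n=(z\cdot z)^nDz\cdot z$ has $l=2$, so $\Pi B_k\Pi=0$. By \eqref{fischer} and \eqref{Bmu},
\[
\|B_k\Pi\|^2=\frac{\|B_Dp_n\|^2}{\|p_n\|^2}=2|D|^2\,\frac{(n+\frac d2)(n+\frac d2+1)}{\frac d2(\frac d2+1)}=\gamma(k+d)(k+d+2),
\]
and this formula is also valid for $n=0$. Since $\operatorname{tr}D=0$,
\[
B_k^*p_{n+1}=\sum_j\lambda_j\partial_{z_j}^2(z\cdot z)^{n+1}=k(k+2)B_Dp_{n-1}.
\]
Finally, \eqref{fischer} gives $\|p_{n+1}\|^2=k(k+2)(k+d-2)(k+d)\|p_{n-1}\|^2$. Therefore
\[
\|\Pi B_k\|^2=\frac{\|B_k^*p_{n+1}\|^2}{\|p_{n+1}\|^2}=\frac{k^2(k+2)^2\,\gamma(k+d-2)(k+d)}{k(k+2)(k+d-2)(k+d)}=\gamma k(k+2).\qedhere
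\]
\end{proof}

\section{Appendix}\label{app}

\begin{proof}[Proof of Example \ref{ex}]
The measure $f_0$ satisfies \eqref{norm}, and $D=\operatorname{diag}(2,-1,-1)$. So $\kappa=2$ and $\|\bS_2g_0\|^2=3$. The distribution $g_0+\sqrt\mu$ is a finite combination of Dirac masses. Hence $g_0\in H^\alpha\subset Q^\alpha$ for $\alpha<-\frac32$, and Theorem \ref{main} gives $\rho(g(t))\ge r_2(t)$.

Since $2\bP_2g(t)=e^{-4dt}B_D\sqrt\mu$, the series $u=\sqrt\mu+g$ solves \eqref{full}. It is bounded in $Q^\alpha$, and by \eqref{laplace},
\[
\widetilde u(0,ix)=e^{|x|^2/2}\Big(\frac23+\frac13\cos3x_1\Big)\ge\frac13e^{|x|^2/2}.
\]
Lemma \ref{lower} with $\zeta=i$ and $\sigma=0$ gives $\rho(g(t))\le r_2(t)$. By \eqref{r}, $e^{-2r_2(t)}=(3e^{-4t}-e^{-12t})/2$.
\end{proof}

\begin{proof}[Proof of item {\rm3)} of Remark \ref{rem}]
Let $\mu_{1+\theta}$ be the centred Gaussian density with covariance $(1+\theta)I$, and let $f_*=\int_{-1}^1\mu_{1+\theta}\,w(\theta)\,d\theta$. By \eqref{laplace} and \eqref{phi}, the Bargmann transform of $\mu^{-1/2}f_*$ is
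\[
\int_{-1}^1e^{\theta z\cdot z/2}w(\theta)\,d\theta=1+\widetilde\phi(z).
\]
Hence $f_*=\mu+\sqrt\mu\,\phi$, by Lemma \ref{facts}(iii).

If $I+D>0$, choose $\eta\in]0,1[$ with $I+D/(1-\eta)>0$, and a centred probability density $p\in C_c^\infty$ with this covariance. For $0<\varepsilon<\eta$, the datum
\[
(1-\eta)p+\eta\mu+\varepsilon\sqrt\mu\,\phi=(1-\eta)p+(\eta-\varepsilon)\mu+\varepsilon f_*
\]
is positive. Its fluctuation belongs to $\cS\cap\cN^\perp$, and its second moment matrix is $I+D$. Theorem \ref{sharp}(i) applies to all these $\varepsilon$ but at most one.
\end{proof}

\noindent
{\bf Hermite series and entire functions.}
We have used the following standard facts; for the first two, see \cite{B}.

\begin{lemma}\label{facts}
Let $u=\sum_\beta c_\beta\Psi_\beta$ be a formal series and $s\in\R$.

\noindent{\rm(i)} We have $\sum_\beta|c_\beta z^\beta|/\sqrt{\beta!}\le\|e^{s\cH_0}u\|\exp(\frac12e^{-2s}|z|^2)$.

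\noindent{\rm(ii)} If $\widetilde u$ is entire and $|\widetilde u(z)|\le C\exp(\frac12e^{-2s}|z|^2)$, then $\rho(u)\ge s$.

\noindent{\rm(iii)} If $u\in\cS$ and a non-negative measure $f$ has the same moments as $\sqrt\mu\,u$, then $f=\sqrt\mu\,u$.
\end{lemma}

\begin{proof}
Assertion (i) follows from the Cauchy--Schwarz inequality and the identity $\sum_\beta|z^\beta|^2/\beta!=e^{|z|^2}$.

The monomials $z^\beta/\sqrt{\beta!}$ are orthonormal for the measure $\pi^{-d}e^{-|z|^2}dx\,dy$ on $\mathbb C^d$. Hence
\[
\|e^{s'\cH_0}u\|^2=\pi^{-d}\int_{\mathbb C^d}|\widetilde u(e^{s'}z)|^2e^{-|z|^2}dx\,dy .
\]
Under the hypothesis of (ii), this is finite for every $s'<s$.

For (iii), expanding the exponential gives
\[
\int e^{|v|^2/8}f(dv)=\int e^{|v|^2/8}\sqrt\mu\,u\,dv<\infty .
\]
The Fourier transforms of $f$ and of $\sqrt\mu\,u$ are therefore entire. They have the same Taylor series at the origin, so they coincide.
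\end{proof}

\end{document}
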